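\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Constant principal curvatures and exotic spheres]{\textbf{Constant principal curvatures and exotic spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that a properly transnormal function on a closed manifold has level hypersurfaces with constant principal curvatures in a suitable metric, unless the dimension is odd and both focal varieties are points. We then prove that every isoparametric family of the unit sphere $S^n$, $n\neq4$, with at least two distinct principal curvatures occurs on every homotopy $n$-sphere, with exactly the same principal curvatures. Finally, we construct positively curved metrics carrying an isoparametric function with two focal points on all exotic $7$-spheres, on the exotic $8$-sphere, and on exotic spheres in infinitely many other dimensions. On the exotic $8$-sphere the principal curvatures are constant as well.
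\end{abstract}
\maketitle

\section{Introduction}

Hypersurfaces of the unit sphere $S^n$ with constant principal curvatures come in parallel families, the \emph{isoparametric families}. M\"unzner \cite{Mu80} proved that the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$, and that such a family joins two focal submanifolds at distance $\pi/g$. The member at distance $t$ from the first of them has the principal curvatures
\begin{equation}\label{CM}
\cot\Big(t+\frac{(k-1)\pi}{g}\Big),\qquad k=1,\dots,g,
\end{equation}
with multiplicities $m_k$ independent of $t$. These families are now classified (see \cite{CR15}, \cite{Chi20}).

In a general Riemannian manifold the notion splits in two. The regular levels of an \emph{isoparametric} function in the sense of Wang \cite{Wa87} are parallel and have constant mean curvature. The function is \emph{totally isoparametric} \cite{GTY15} if all their principal curvatures are constant. Ge and Tang \cite{GT13} began the study of isoparametric functions on exotic spheres. They showed that a homotopy $4$-sphere with a properly transnormal function is diffeomorphic to $S^4$. In higher dimensions they asked whether the Gromoll--Meyer sphere has an isoparametric function with two focal points, and whether the focal varieties occurring on $S^n$ occur on every exotic $n$-sphere. Qian and Tang \cite{QT15} and Ge \cite{Ge16} answered these questions affirmatively.

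Their constructions control only the mean curvature, which is a condition on volume forms. The examples with constant principal curvatures on exotic spheres that we know of come from cohomogeneity one actions or from Riemannian submersions, and the only exotic spheres of cohomogeneity one are the Kervaire spheres \cite{St96}. There is also a genuine obstruction: an odd-dimensional exotic sphere has no totally isoparametric function with two focal points \cite{QT15}. The even-dimensional case was left open there.

We first show, in Section \ref{sec-general}, that no other case is obstructed on any closed manifold.

\begin{thm}\label{A}
Let $f$ be a properly transnormal function on a closed connected Riemannian manifold $N$. Suppose that $\dim N$ is even or that one focal variety has positive dimension. Then $f$ is totally isoparametric for some metric on $N$.
\end{thm}

Thus every even-dimensional homotopy sphere of dimension $\neq4$ has a totally isoparametric function with two focal points. In Section \ref{sec-exotic} we prescribe the principal curvatures themselves, and obtain a strong form of Problem 4.1 of \cite{GT13}.

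\begin{thm}\label{B}
Fix an isoparametric family with $g\geq2$ in the unit sphere $S^n$, $n\neq4$. Every homotopy sphere $\Sigma^n$ has a metric and a totally isoparametric function such that
\begin{itemize}
\item[(1)] the focal varieties lie at distance $\pi/g$ and are homothetic to the given focal submanifolds;
\item[(2)] the level at distance $t$ from the first focal variety is diffeomorphic to the given hypersurfaces and has the principal curvatures (\ref{CM}), with the given multiplicities.
\end{itemize}
\end{thm}

For $g=1$ these data force the metric to be round. For $g=2$ we prove in Section \ref{sec-rigid} that they bound the volume by that of $S^n$, with equality only for the round sphere. So ``homothetic'' cannot be replaced by ``isometric''.

Our last result adds positive curvature. Let $S^3$ act orthogonally on $S^{n-1}$, and let $b:S^{n-1}\rightarrow S^3$ be smooth with $b(qx)=qb(x)q^{-1}$. Then $\sigma_b(x)=b(x)x$ is a diffeomorphism, and $\Sigma_b=D^n\cup_{\sigma_b}D^n$ is called a \emph{star sphere}. Positive sectional curvature was recently obtained on the Gromoll--Meyer sphere in \cite{Ou26}, \cite{GFL26}, on all homotopy $7$-spheres by He, Liu and Yau \cite{HLY26}, and on all star spheres by Galaz-Garc\'ia \cite{GG26a} and Deng, Hu and Zhang \cite{DHZ26}. In Section \ref{sec-positive} we prove

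\begin{thm}\label{C}
Suppose that $S^3$ has a fixed point on $S^{n-1}$, $n\geq3$. Then $\Sigma_b$ has a metric of positive sectional curvature with an isoparametric function whose focal varieties are two points. If $n$ is even, the function can be taken totally isoparametric.
\end{thm}

This covers all homotopy $7$-spheres \cite{DPR10}, the exotic $8$-sphere and the homotopy $10$-spheres of order three \cite{Sp16}, and the exotic spheres found in infinitely many dimensions in \cite{GG26b}. By contrast, a positively curved homotopy sphere of cohomogeneity one is standard (see \cite[Theorem 2.7]{GWZ08}).

We do not obtain new diffeomorphism types with positive curvature. We also leave dimension four open, where by \cite{GT13} Theorem \ref{B} would be equivalent to the smooth Poincar\'e conjecture.

\section{Totally isoparametric functions on Riemannian manifolds}\label{sec-general}

Let $N^n$ be closed and connected, and put $m=n-1$. A non-constant smooth function $f$ is \emph{transnormal} if $|\nabla f|^2$ is a smooth function of $f$. It is \emph{isoparametric} if, in addition, $\triangle f$ is a continuous function of $f$. Its minimum and maximum sets $M_-$, $M_+$ are the \emph{focal varieties}, and $f$ is \emph{proper} if they have codimension at least two.

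For proper $f$, the focal varieties are connected submanifolds and each regular level is a tube over both (\cite{Wa87}, \cite{GT13}). Hence $f$ is a function of the distance $t\in[0,T]$ from $M_-$, and the normal geodesics give
$$N-(M_-\cup M_+)=L\times(0,T),\qquad ds^2=dt^2+h_t .$$
Here $L^m$ is the unit normal bundle of either focal variety, with projections $\pi_\pm:L\rightarrow M_\pm$. The shape operator $A_t$ with respect to $-\partial_t$ and the normal Jacobi operator $R_t$ are determined by
\begin{equation}\label{shape}
h_t(A_tX,Y)=\tfrac12h_t'(X,Y),\qquad R_t=-A_t'-A_t^2 .
\end{equation}
In particular, $\tr A_t$ is the logarithmic derivative of the volume density of $h_t$. Our task is therefore to join two metrics on $L$ by a path for which the eigenvalues of $A_t$ depend only on $t$.

Let $D\subset TL$ be a subbundle of rank $r$, with $0<r<m$. For a metric $h$ and a \emph{constant} $s$ put
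$$h^{D,s}=e^{2s/r}\,h|_D\oplus e^{-2s/(m-r)}\,h|_{D^\perp}.$$
This metric has the same volume density as $h$, and $(h^{D,s})^{D,-s}=h$. We call the path $\tau\mapsto h^{D,\tau}$, with $\tau$ running from $0$ to $s$, a \emph{stretch}. The following lemma is a controllability statement in the spirit of the Chow--Rashevskii theorem. We write $\Sym_0$ for the traceless symmetric endomorphisms; they form an irreducible $SO(m)$-module.

\begin{lem}\label{stretch}
Let $L^m$ be a closed manifold whose tangent bundle has a subbundle of rank $r$, $0<r<m$. Let $\mathcal M$ be the space of metrics with a given volume density, in the $C^\infty$ topology, and let $\mathcal U\subset\mathcal M$ be open and connected. Then any two elements of $\mathcal U$ are joined inside $\mathcal U$ by finitely many stretches.
\end{lem}

\begin{proof}
Being so joined is an equivalence relation, so it suffices to show that the class of $h\in\mathcal U$ contains a neighborhood of $h$.

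For an $r$-plane $D\subset T_xL$ let $O(D)\subset\Sym_0(T_xL)$ consist of the maps $w+w^*$ with $w\in \mathrm{Hom}(D,D^\perp)$. By irreducibility, the spaces $O(D)$ span $\Sym_0(T_xL)$. Every rotation of $T_xL$ extends to an orthogonal automorphism of $TL$ that is the identity away from a small ball around $x$. So every $r$-plane is a fiber of some subbundle. By compactness there are subbundles $D_1,\dots,D_l$ with $\sum_iO(D_i)=\Sym_0$ at every point.

Fix $s\neq0$ so small that the stretches from $h$ to $h^{D_i,s}$ lie in $\mathcal U$. For $w=(w_i)\in\bigoplus_i\mathrm{Hom}(D_i,D_i^\perp)$, let $D_i(w_i)$ be the graph of $w_i$, and define, point by point,
$$T_i(k)=\big(k^{D_i(w_i),s}\big)^{D_i,-s},\qquad \Phi(w)=T_l\circ\cdots\circ T_1(h).$$
When $w_i=0$ the map $T_i$ is the identity. Hence $\Phi(0)=h$, and $d\Phi_0$ is the sum of the derivatives of the maps $w_i\mapsto T_i(h)$.

To compute these, put $\alpha=e^{2s/r}$ and $\beta=e^{-2s/(m-r)}$. Then
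$$k^{D,s}=\beta k+(\alpha-\beta)\,k(\Pi\,\cdot,\Pi\,\cdot),$$
where $\Pi$ is the $k$-orthogonal projection onto $D$. Moving $D$ in the direction $w$ changes $h^{D,s}$ by $(\alpha-\beta)h((w+w^*)\cdot,\cdot)$. Moving $h$ in the direction $h((w+w^*)\cdot,\cdot)$ changes it by $\alpha h((w+w^*)\cdot,\cdot)$. Therefore
$$d\Phi_0(w)=\Big(1-\frac\beta\alpha\Big)\sum_ih\big((w_i+w_i^*)\cdot,\cdot\big).$$
So at every point of $L$, the map $\Phi$ is a submersion at $w=0$ into the inner products with the given density.

Restrict $\Phi$ to the subbundle $(\ker d\Phi_0)^\perp$. By the inverse function theorem it has a smooth fiberwise inverse near $h$. Thus every $k\in\mathcal M$ close to $h$ equals $\Phi(w)$ for a $C^\infty$-small section $w$. The $2l$ stretches defining $\Phi(w)$ are close to those for $w=0$, so they lie in $\mathcal U$.
\end{proof}

We shall also use Moser's theorem \cite{Mo65}: if $\mu_s$ is a smooth family of volume densities of the same total volume on a closed connected manifold, then $\psi_s^*\mu_s=\mu_0$ for an isotopy $\psi_s$ starting at the identity.

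\begin{proof}[Proof of Theorem \ref{A}]
Assume first that $m\geq2$. If $\dim M_\pm>0$, then $\ker d\pi_\pm$ has rank strictly between $0$ and $m$. If both focal varieties are points, then $L$ is an odd-dimensional sphere and has a line field. So Lemma \ref{stretch} applies to $L$. We may take $\mathcal U=\mathcal M$, which is connected because convex combinations of metrics can be normalized conformally. If $m=1$, then $\mathcal M$ is a single point and the lemma is not needed.

On the tube $t\leq T/3$ take the connection metric $dt^2+a(t)^2k_V+k_H$. Here $k_V$ is the unit metric of the fibers of $\pi_-$, extended by zero on the horizontal spaces of the normal connection, and $k_H$ is pulled back from $M_-$. We choose $a(t)=t$ near $0$, and $a$ positive for $t>0$ and constant for $t\geq T/4$. This metric is smooth, and the principal curvatures of the levels are among $a'/a$ and $0$. Do the same at $M_+$. Near $t=T/3$ and $t=2T/3$ we now have product metrics $dt^2+k_-$ and $dt^2+k_+$.

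Choose $c>0$ with $\Vol(c^2k_-)=\Vol(k_+)$. By Moser's theorem there is $\psi$, isotopic to the identity, such that $\psi^*k_+$ and $c^2k_-$ have the same density. Join $k_-$ to $c^2k_-$ by constant rescalings, and then to $\psi^*k_+$ by stretches. Parametrize this path by $[T/3,T/2]$ so that it is stationary near its ends and its break points. The result is a smooth path $h_t$, and by (\ref{shape}) the eigenvalues of $A_t$ depend only on $t$.

On the remaining piece $T/2\leq t\leq2T/3$, pull back $dt^2+k_+$ by $(x,t)\mapsto(\psi_t(x),t)$, where $\psi_t$ is an isotopy from $\psi$ to the identity that is stationary near its ends. The levels there are totally geodesic.

The pieces form a smooth metric on $N$ with $|\nabla t|=1$, so $|\nabla f|^2$ is the same function of $f$ as before. All regular levels have constant principal curvatures. Hence $\triangle f$ is constant on them and, by continuity, on $M_\pm$.
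\end{proof}

\begin{rem}
In this metric each level has at most two distinct principal curvatures. By (\ref{shape}), the normal Jacobi operator commutes with the shape operator and also has constant eigenvalues on each level.
\end{rem}

\begin{cor}
A closed connected manifold has a proper totally isoparametric function for some metric if and only if it is the union of two linear disk bundles of rank at least two along their boundaries.
\end{cor}

\begin{proof}
Necessity is the tube structure recalled above. Conversely, such a union has a properly transnormal function: take connection metrics near the zero sections and any path $h_t$ in between. Now apply Theorem \ref{A}. In the excluded case the manifold is an odd-dimensional homotopy sphere, and Theorem \ref{B} applies with $g=2$.
\end{proof}

\section{Non-existence and rigidity}\label{sec-rigid}

We now explain the restrictions in Theorems \ref{A} and \ref{B}. Part (1) of the next proposition is due to Qian and Tang \cite{QT15}, and part (2) is a form of Obata's theorem.

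\begin{prop}
Let $N^n$ have a totally isoparametric function whose focal varieties are two points.
\begin{itemize}
\item[(1)] If $n$ is odd, then $N$ is diffeomorphic to $S^n$.
\item[(2)] If all principal curvatures equal $\cot t$, then $N$ is the unit sphere.
\end{itemize}
\end{prop}

\begin{proof}
The eigenspaces of $A_t$ form subbundles of $TS^{n-1}$. For odd $n$ this bundle has no proper nonzero subbundle. So in both cases $A_t$ is scalar and $h_t=a(t)^2h$. Smoothness at the focal points shows that $h$ is round in both systems of polar coordinates. The two disks are therefore glued by an orthogonal map. In case (2), $a$ is a multiple of $\sin t$.
\end{proof}

For $g=2$ there is a sphere theorem that needs no hypothesis on the ambient curvature.

\begin{thm}\label{volume}
Let $N$ be a homotopy sphere of dimension $n=p+q+1$, with $p,q\geq1$. Suppose it has a properly transnormal function with $T=\pi/2$ whose levels have the principal curvatures $\cot t$ and $-\tan t$, of multiplicities $p$ and $q$. Then $\Vol(N)\leq\Vol(S^n)$, with equality only if $N$ is isometric to the unit sphere.
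\end{thm}

\begin{proof}
The density of $h_t$ is $\sin^pt\cos^qt$ times a fixed density. Letting $t$ tend to $0$ and to $\pi/2$, we find that $\dim M_-=q$, $\dim M_+=p$, and
\begin{equation}\label{vol}
\frac{\Vol(N)}{\Vol(S^n)}=\frac{\Vol(M_+)}{\Vol(S^p)}=\frac{\Vol(M_-)}{\Vol(S^q)} .
\end{equation}
Let $v\neq0$ be tangent to a fiber $S^p$ of $\pi_-$. By (\ref{shape}), $|v|_{h_t}/\sin t$ is non-increasing. Its limit at $0$ is the length of $v$ in the unit sphere, and its limit at $\pi/2$ is $|d\pi_+(v)|$. So $\pi_+:S^p\rightarrow M_+$ is $1$-Lipschitz. The fiber links $M_-$ once, hence is nonzero in $H_p(N-M_-;\mathbb Z_2)=H_p(M_+;\mathbb Z_2)$. Therefore $\pi_+$ maps it onto $M_+$, and (\ref{vol}) gives the inequality.

If equality holds, $\pi_+$ maps every fiber of $\pi_-$ isometrically onto $M_+$. Then $|v|_{h_t}/\sin t$ is constant, so $v$ is an eigenvector of $A_t$ for $\cot t$. By (\ref{vol}) the same argument applies with the focal varieties exchanged. Thus $(\pi_+,\pi_-)$ identifies $L$ with $S^p\times S^q$ and $h_t$ with $\sin^2t\,ds_p^2+\cos^2t\,ds_q^2$. This is the round metric.
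\end{proof}

\section{Existence on exotic spheres}\label{sec-exotic}

A stretch can be stopped and reversed, but a family with the principal curvatures (\ref{CM}) cannot. Only the principal directions are free. We rotate them rapidly, so that their effect averages out, and then remove the error with the implicit function theorem. The use of rapid oscillation is borrowed from Gromov's convex integration \cite{Gr86}.

Let $(L^m,\gamma)$ be a closed Riemannian manifold, $m\geq2$. Let $S_t$ and $\Omega_t$ be smooth families of symmetric and skew-symmetric endomorphisms of $TL$, and let $Q_t$ be an invertible solution of
\begin{equation}\label{control}
Q_t'=(S_t+\Omega_t)Q_t .
\end{equation}
For $h_t=\gamma(Q_t\,\cdot,Q_t\,\cdot)$, formula (\ref{shape}) gives $A_t=Q_t^{-1}S_tQ_t$. So the principal curvatures are the eigenvalues of $S_t$, whatever $\Omega_t$ is.

Let $\mathcal S$ be the group of smooth automorphisms of $TL$ of determinant one, with the $C^0$ topology. Suppose that $S_t$ is traceless. We call $K\in\mathcal S$ \emph{attainable} on $J=[t_0,t_1]$ if, for some $\Omega_t$ vanishing near the ends of $J$, the solution of (\ref{control}) with $Q_{t_0}=I$ has $Q_{t_1}=K$. If $K_1$ and $K_2$ are attainable on two consecutive intervals, then $K_2K_1$ is attainable on their union.

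\begin{lem}\label{attain}
Let $S_t$ be traceless and suppose that $\bar S=\int_JS_t\,dt$ vanishes nowhere on $L$. Then every element of some neighborhood $\mathcal V$ of $I$ in $\mathcal S$ is attainable on $J$. The same $\mathcal V$ works for all traceless symmetric families that are uniformly close to $S_t$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the identity component of the group of smooth orthogonal automorphisms of $TL$.

\emph{Step 1.} There are $u_1,\dots,u_l\in\mathcal G$ such that at every point
\begin{equation}\label{design}
\sum_a\Ad(u_a)=0\ \text{ on }\Sym_0,\qquad \mathrm{span}_a\,\Ad(u_a)\bar S=\Sym_0 .
\end{equation}
Indeed, by irreducibility and compactness there are finitely many $v_b\in\mathcal G$ such that the $\Ad(v_b)\bar S$ span $\Sym_0$ everywhere. Let $H\subset SO(m)$ be the group of signed permutation matrices of determinant one. It is irreducible on $\mathbb R^m$, so $\sum_{R\in H}\Ad(R)=0$ on $\Sym_0$.

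Cover $L$ by small closed balls $B_1,\dots,B_c$ with orthonormal frames. For each $i$, extend each $R\in H$ to some $R^{(i)}\in\mathcal G$ whose matrix over $B_i$ is $R$, taking $I^{(i)}=I$. Let the $u_a$ be all the products $R_1^{(1)}\cdots R_c^{(c)}v_b$, with repetitions. Then $\sum_a\Ad(u_a)$ is a product of sums, whose $i$-th factor vanishes over $B_i$. The $v_b$ occur among the $u_a$. This proves (\ref{design}).

\emph{Step 2.} For $x\in L$ and $Z=(Z_0,\dots,Z_l)\in\mathfrak{so}(T_xL)^{l+1}$ with $|Z|\leq1$, solve
\begin{equation}\label{average}
P_t'=\Big(\frac1l\sum_{a=1}^l\Ad(e^{Z_a}u_a)S_t\Big)P_t,\qquad P_{t_0}=I,
\end{equation}
and put $\Phi(x,Z)=e^{Z_0}P_{t_1}\in SL(T_xL)$. By (\ref{design}), $\Phi(x,0)=I$, and the derivative in $Z$ at $0$ is
$$Z\longmapsto Z_0+\frac1l\sum_a[Z_a,\Ad(u_a)\bar S].$$
An element of $\Sym_0$ orthogonal to all these brackets commutes with every $\Ad(u_a)\bar S$. It then commutes with all of $\Sym_0$, so it is zero. Thus the derivative maps onto $\mathfrak{sl}(T_xL)$.

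Let $W$ be the orthogonal complement of its kernel, a vector bundle over $L$. The inverse function theorem and compactness give $\rho,\delta>0$ with the following property. Let $\widetilde\Phi$ be any smooth fiberwise map that is uniformly close to $\Phi$, together with its derivative in $Z$. Then $\widetilde\Phi$ maps the $\rho$-ball of each $W_x$ diffeomorphically onto a set containing the $\delta$-ball about $I$ in $SL(T_xL)$. Put $\mathcal V=\{K:|K-I|<\delta\}$. For $K\in\mathcal V$ the equation $\widetilde\Phi(x,Z(x))=K(x)$ then has a unique solution in these balls, and $Z(x)$ is smooth in $x$.

\emph{Step 3.} Let $u_t$ be a smooth family of orthogonal automorphisms, equal to $I$ near $t_0$ and constant near $t_1$. If $P_t'=(\Ad(u_t)S_t)P_t$ and $P_{t_0}=I$, then $Q_t=u_t^{-1}P_t$ solves (\ref{control}) with $\Omega_t=-u_t^{-1}u_t'$. So $u_{t_1}^{-1}P_{t_1}$ is attainable.

Divide $J$ into $\nu l$ equal intervals. Let $u_t$ start at $I$, take the values $e^{Z_1}u_1,\dots,e^{Z_l}u_l$ cyclically on these intervals, and end at $e^{-Z_0}$. Each value is joined to $I$ by a path depending smoothly on $(x,Z)$. We may therefore replace the jumps by smooth transitions of total duration at most $1/\nu$. This gives a smooth family $u_t(x,Z)$. Let $\Phi_\nu(x,Z)=e^{Z_0}P_{t_1}$ be the resulting end point.

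The coefficients $\Ad(u_t)S_t$ and their $Z$-derivatives are bounded independently of $\nu$. As $\nu\rightarrow\infty$, their integrals over $[t_0,t]$ converge uniformly to the corresponding integrals for (\ref{average}). Integration by parts and Gronwall's inequality, applied to the linear system for $(P,\partial_ZP)$, show that $\Phi_\nu\rightarrow\Phi$ uniformly, together with the derivative in $Z$.

So Step 2 applies to $\widetilde\Phi=\Phi_\nu$ for a fixed large $\nu$. It still applies after a uniformly small change of $S_t$. Given $K\in\mathcal V$, the family $u_t(x,Z(x))$ shows that $K$ is attainable.
\end{proof}

We need two facts from differential topology.
\begin{itemize}
\item[(a)] For $n\geq6$, every homotopy $n$-sphere $\Sigma$ is the twisted sphere of a diffeomorphism $\varphi$ of $D^{n-1}$ that is the identity near the boundary \cite{Sm62}. Cutting $S^n$ along a closed connected hypersurface and regluing by $\varphi$ on a disk in it produces $S^n\#\Sigma=\Sigma$ (cf. \cite{Ge16}).
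\item[(b)] For every such $\varphi$, the derivative $d\varphi:(D^m,\partial D^m)\rightarrow(GL(m),I)$ is null-homotopic relative to the boundary. This is a result of Burghelea and Lashof \cite{BL74}; see also the introduction of \cite{CSS23}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}]
There are no exotic spheres of dimension $n\leq6$, $n\neq4$, so let $n\geq7$. Put $T=\pi/g$. In the given family the curvature distributions $E_1,\dots,E_g\subset TL$ do not depend on $t$. Let $\Pi_k$ be the corresponding projections. The round metric is $dt^2+\gamma(D_t\,\cdot,D_t\,\cdot)$, where $\gamma$ is a fixed metric making the $E_k$ orthogonal and
$$D_t=\sum_k\sin\Big(t+\frac{(k-1)\pi}g\Big)\Pi_k .$$
The operator $S_t=D_t'D_t^{-1}$ has the eigenvalues (\ref{CM}). Also $E_1=\ker d\pi_-$ and $E_g=\ker d\pi_+$.

\emph{The two ends.} For constants $\lambda_\pm>0$ put
$$C_-=\Pi_1+\lambda_-(I-\Pi_1),\qquad C_+=\Pi_g+\lambda_+(I-\Pi_g).$$
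Both $Q_t=D_tC_-$ and $Q_t=D_tC_+$ solve (\ref{control}) with $\Omega_t=0$. The metric defined by $D_tC_\pm$ is smooth across $M_\pm$. Indeed, it arises from the round metric on the tube about $M_\pm$ by multiplying by $\lambda_\pm^2$ on the orthogonal complement of the normal disks, which is a smooth distribution. It induces on $M_\pm$ the original metric times $\lambda_\pm^2$.

Choose $\varphi$ as in (a), supported in a disk $B\subset L$. By Moser's argument with compact supports, we may assume that $\varphi$ preserves the volume form of $\gamma$. Take an orthonormal frame over $B$ adapted to the $E_k$. Let $\Psi\in\mathcal S$ be the automorphism whose matrix over $B$ is the matrix of $d\varphi$ in this frame, and which is the identity elsewhere. By (b), $\Psi$ lies in the identity path component of $\mathcal S$.

The matrix of $D_tC_+$ in our frame is constant on $B$. So the solution $D_tC_+\Psi$ defines the pullback by $\varphi$ of the end metric at $M_+$. By (a), it remains to find a smooth solution of (\ref{control}) with
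\begin{equation}\label{ends}
Q_t=D_tC_-\quad(t\leq\tau_-),\qquad Q_t=D_tC_+\Psi\quad(t\geq T-\tau_+),
\end{equation}
for some choice of $\lambda_\pm$ and of small $\tau_\pm>0$.

\emph{The required end point.} For a large integer $j$ choose
$$\tau_-=2^{-j},\qquad\lambda_\pm=\sin\tau_\pm,\qquad\lambda_+^{\,m-m_g}=\lambda_-^{\,m-m_1}.$$
This determines $\tau_+$ because $g\geq2$, and $\tau_+\rightarrow0$ as $j\rightarrow\infty$. The last equation says that $\det C_+=\det C_-$. So the determinants in (\ref{ends}) agree with those forced by $(\log\det Q_t)'=\tr S_t$.

Let $S_t^0$ be the traceless part of $S_t$. It is now enough to show that
$$K_j=c_j\,\big(\lambda_+^{-1}D_{T-\tau_+}C_+\big)\,\Psi\,\big(\lambda_-^{-1}D_{\tau_-}C_-\big)^{-1}$$
is attainable for $S^0_t$ on $[\tau_-,T-\tau_+]$, where the constant $c_j>0$ makes the determinant one. The two operators in parentheses converge to the positive definite operators
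$$\Pi_g+\sum_{k<g}\sin\frac{k\pi}g\,\Pi_k\qquad\text{and}\qquad\Pi_1+\sum_{k>1}\sin\frac{(k-1)\pi}g\,\Pi_k .$$
Hence $K_j$ converges to some $K_\infty$ in the identity path component of $\mathcal S$.

\emph{Attaining it.} The substitution $t=2^{-i}s$ turns the problem on $J_i=[2^{-i-1},2^{-i}]$ into the problem on $[\frac12,1]$ for the family $2^{-i}S^0_{2^{-i}s}$. As $i\rightarrow\infty$, this family converges uniformly to
$$\frac1s\Big(\Pi_1-\frac{m_1}mI\Big),$$
whose integral vanishes nowhere. By Lemma \ref{attain}, there are $i_0$ and a single neighborhood $\mathcal V$ of $I$ whose elements are attainable on every $J_i$ with $i\geq i_0$.

The element $K_\infty$ is a product of some number $d$ of elements of $\mathcal V$. For large $j$ we have $K_jK_\infty^{-1}\in\mathcal V$ and $j-i_0\geq d+1$. As $I\in\mathcal V$, it follows that $K_j$ is attainable on $[2^{-j},2^{-i_0}]$. On the remaining interval $[2^{-i_0},T-\tau_+]$ the integral of $S_t^0$ vanishes nowhere, because the eigenvalues (\ref{CM}) are strictly ordered. So $I$ is attainable there, by Lemma \ref{attain}. This gives (\ref{ends}).

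We have obtained a smooth metric $dt^2+h_t$ on $\Sigma$ satisfying (1) and (2), and $f=-\cos(gt)$ is the required function.
\end{proof}

\begin{rem}
On every level, the Hessian of $f$ has the same eigenvalues as on the round sphere. So $f$ satisfies the equations for $|\nabla f|^2$ and $\triangle f$ that hold for the restriction of the Cartan--M\"unzner polynomial. By (\ref{shape}), the Ricci curvature in the normal direction is $n-1$.
\end{rem}

\section{Existence in positive curvature}\label{sec-positive}

The proof of Theorem \ref{C} has two parts. We first reduce it to an isotopy of metrics on $S^m$, where $m=n-1$. The device of varying the cross-section slowly in $\log t$ is familiar from constructions with positive Ricci curvature (cf. \cite{CN13}). Let $k_0$ be the unit metric of $S^m$.

\begin{prop}\label{suspend}
Let $\sigma$ be a diffeomorphism of $S^m$, $m\geq2$, such that $k_0$ and $\sigma^*k_0$ are joined by metrics of positive sectional curvature. Then $D^n\cup_\sigma D^n$ has a metric of positive sectional curvature and an isoparametric function with two focal points. For even $n$ the function can be taken totally isoparametric.
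\end{prop}

\begin{proof}
Let $h_s$, $0\leq s\leq1$, be a smooth such path. After rescaling and applying Moser's theorem, all $h_s$ have the volume form of $k_0$. This changes $\sigma$ only by an isotopy. If $n$ is even, then $S^m$ has a line field, and by Lemma \ref{stretch} we may replace $h_s$ by a chain of stretches through positively curved metrics. In both cases we make the path stationary near its ends and break points. Let $\kappa>0$ be a lower bound for the curvature of all $h_s$.

For small $\beta>0$ and large $t_0$ consider
$$dt^2+t\,h_{s(t)},\qquad s(t)=\beta\log(t/t_0),\qquad t_0\leq t\leq t_0e^{1/\beta}.$$
Then $A_t=t^{-1}(\frac12I+\beta B_s)$, where $B_s=\frac12h_s^{-1}\partial_sh_s$. By (\ref{shape}), $R_t=t^{-2}(\frac14I+O(\beta))$. By the Gauss equation, planes tangent to a level have curvature at least $\kappa/t-O(t^{-2})$. By the Codazzi equation, the curvature components with exactly one normal entry are $O(\beta t^{-3/2})$ on unit vectors. The implied constants depend only on the path.

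Every plane has an orthonormal basis $X$, $\cos\alpha\,\partial_t+\sin\alpha\,Y$, with $X,Y$ orthonormal and tangent to the level. For small $\beta$ and large $t_0$ its curvature is at least
$$\frac{\cos^2\alpha}{8t^2}+\frac{\kappa\sin^2\alpha}{2t}-\frac{C\beta\,|\sin\alpha\cos\alpha|}{t^{3/2}}>0 .$$

Near both ends the levels are round, and the warping function $\sqrt t$ is strictly concave with slope less than one. So we can close each end by a rotationally symmetric disk of positive curvature. This gives a metric on $D^n\cup_\sigma D^n$. The mean curvature of the levels depends only on $t$, and for even $n$ so do the principal curvatures. After translating $t$ to run over $[0,T]$, take $f=-\cos(\pi t/T)$.
\end{proof}

It remains to construct the isotopy. We use a connection metric with small, concavely warped fibers where the bundle is twisted, and a long thin disk elsewhere. This idea is due to He, Liu and Yau \cite{HLY26} (see also \cite{GG26a}, \cite{DHZ26}). They apply it over $S^n$, whereas we apply it to a path of connections over $S^{n-1}$.

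\begin{prop}\label{isotopy}
Let $S^3$ act orthogonally on $S^m$, $m\geq2$, with a fixed point $o$. For every conjugation-equivariant $b:S^m\rightarrow S^3$, the metrics $k_0$ and $\sigma_b^*k_0$ are joined by metrics of positive sectional curvature.
\end{prop}

\begin{proof}
Let $t$ be the distance from $o$. The value $b(-o)$ is central, and replacing $b$ by $-b$ does not change $\sigma_b^*k_0$. So let $b(-o)=1$. Equivariantly homotopic maps give isotopic diffeomorphisms, and $\{t\geq\frac12\}$ contracts equivariantly to $-o$. We may therefore assume that $b=1$ for $t\geq\frac12$.

\emph{Step 1: the metrics.} On the trivial right principal bundle $P=S^m\times S^3$ consider the free action $q\star(x,p)=(qx,qp)$. The map $(x,p)\mapsto p^{-1}x$ identifies its orbit space with $S^m$. The bundle automorphism $\hat b(x,p)=(x,b(x)^{-1}p)$ commutes with $\star$ and induces $\sigma_b$ on the orbit space. The connections
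$$\theta_0=p^{-1}dp,\qquad\theta_s=(1-s)\theta_0+s\,\hat b^*\theta_0\qquad(0\leq s\leq1)$$
are $\star$-invariant and agree for $t\geq\frac12$.

We shall choose a positively curved rotationally symmetric metric $k=dt^2+F(t)^2ds^2_{m-1}$, $0\leq t\leq\ell$, equal to $k_0$ on the hemisphere about $o$, and a positive function $r(t)$. Give $S^3$ its unit metric. Then $k+r^2|\theta_s|^2$ descends to a metric $\bar k_s$ on $P/\star=S^m$, and $\bar k_1=\sigma_b^*\bar k_0$. By O'Neill's formula, $\bar k_s$ is positively curved if all planes of $P$ orthogonal to the $\star$-orbits are.

\emph{Step 2: the region $t\leq1$.} Use an orthonormal frame of $P$ with $\theta_s$-horizontal indices $i,j,u,v$ and vertical indices $\alpha,\beta,\mu,\nu$. For $r\leq1$, the structure equations of a warped connection metric give
\begin{gather*}
R_{ijuv}=R^{k}_{ijuv}+O(r^2),\qquad R_{iju\alpha}=O(r+|dr|),\qquad R_{i\alpha\beta\mu}=O(|dr|),\\
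R_{i\alpha j\beta}=-r^{-1}(\Hess r)_{ij}\,\delta_{\alpha\beta}+\tfrac12z_{ij\alpha\beta}+O(r^2),\qquad R_{ij\alpha\beta}=z_{ij\alpha\beta}+O(r^2),\\
R_{\alpha\beta\mu\nu}=r^{-2}(1-|dr|^2)(\delta_{\alpha\mu}\delta_{\beta\nu}-\delta_{\alpha\nu}\delta_{\beta\mu}).
\end{gather*}
Here $z$ is a constant multiple of the curvature form of $\theta_s$ contracted with the Lie bracket. It is bounded and skew in each pair of indices. The implied constants depend only on the curvature form and its covariant derivative, and $z$ and the error terms vanish where the connection is flat.

Let a plane be spanned by $X+U$ and $Y+V$, with $X,Y$ horizontal and $U,V$ vertical. Put
$$W=X\otimes V-Y\otimes U,\qquad a=|X\wedge Y|,\qquad c=|W|,\qquad e=|U\wedge V| .$$
By skewness, $\sum z_{ij\alpha\beta}W_{i\alpha}W_{j\beta}=2z(X,Y,U,V)=O(ae)$. Suppose that $r\leq\varepsilon$, $|dr|\leq\varepsilon$ and $-r^{-1}\Hess r\geq K\varepsilon^2k$. Then the unnormalized curvature of the plane is at least
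$$(1-C\varepsilon^2)a^2+(K-C)\varepsilon^2c^2+(\varepsilon^{-2}-1)e^2-C(2\varepsilon ac+ae+\varepsilon ce),$$
where $C$ depends only on $b$. The subtracted term is at most
$$\tfrac12a^2+5C^2\varepsilon^2c^2+(C^2+\tfrac14)e^2 .$$
Fix $K=5C^2+C+1$. For small $\varepsilon$, every plane over $t\leq1$ then has positive curvature, for all $s$.

\emph{Step 3: the flat connection.} The Killing field on $(S^m,k)$ of a unit vector of $\mathrm{Im}\,\mathbb H$ is orthogonal to $\partial_t$ and has length at most $\Lambda F$, where $\Lambda$ depends only on the action. So for $\theta_0$, the orthogonal complement of a $\star$-orbit is the graph of a linear map $\Gamma$ from horizontal to vertical vectors, with $|\Gamma|\leq\Lambda F/r$ and $\Gamma\partial_t=0$.

Take a plane in this graph. Its projection has an orthonormal basis $X$, $Y=\cos\alpha\,\partial_t+\sin\alpha\,Y_1$, with $X,Y_1$ orthonormal and orthogonal to $\partial_t$. Then
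$$W=\sin\alpha\,(X\otimes\Gamma Y_1-Y_1\otimes\Gamma X)-\cos\alpha\;\partial_t\otimes\Gamma X .$$
The eigenvalues of $\Hess r$ are $r''$ and $r'F'/F$, and
$$\sec_k(X,Y)=-\frac{F''}F\cos^2\alpha+\frac{1-F'^2}{F^2}\sin^2\alpha .$$
By the formulas of Step 2, the plane has positive curvature provided that $|r'|\leq1$ and
\begin{equation}\label{ineq}
-F''>\Lambda^2F^3\,\frac{(r'')_+}{r^3},\qquad1-F'^2>2\Lambda^2F^3\,\frac{(r'F')_+}{r^3},
\end{equation}
where $x_+=\max(x,0)$.

\emph{Step 4: the choice of $F$ and $r$.} Choose $\delta,\eta\in(0,\frac12)$ with
$$32\Lambda^2K\delta<\tfrac34,\qquad64\Lambda^2K\eta^3<1 .$$
Choose $F$ with $F''<0$ on $(0,\ell)$ such that
$$F=\sin t\ \text{ on }[0,\pi/2],\qquad F=\eta\sin\frac{\ell-t}\eta\ \text{ on }[t_1,\ell],\qquad F'(t_1)=-\delta .$$
For large $t_1$ this is possible, because the mean slope over $[\pi/2,t_1]$ then lies strictly between $-\delta$ and $0$. Note that $\ell-t_1>\eta$.

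Choose a smooth $\chi$ with $\chi(0)=0$ and $0\leq\chi'\leq2$ as follows. On $[0,1]$ let $\chi'=2\sin t$. On $[0,\ell-\eta]$ let $\chi''\geq0$. On $[\ell-\eta,\ell]$ let $|\chi''|\leq8/\eta$, with $\chi$ constant near $\ell$. Put
$$r=\varepsilon-K\varepsilon^3\chi .$$
All other choices are independent of $\varepsilon$. So for small $\varepsilon$ we have $\varepsilon/2\leq r\leq\varepsilon$ and $|r'|\leq\varepsilon$.

On $t\leq1$ we have $\Hess\chi=2\cos t\cdot k\geq k$, so Step 2 applies. For $t\geq1$ we check (\ref{ineq}), using $r^{-3}\leq8\varepsilon^{-3}$.
\begin{itemize}
\item On $[1,\pi/2]$ both right sides vanish.
\item On $[\pi/2,t_1]$ the first right side vanishes, and the second is at most $32\Lambda^2K\delta<\frac34<1-F'^2$.
\item On $[t_1,\ell)$ the left sides are $F/\eta^2$ and $F^2/\eta^2$. The right sides are at most $64\Lambda^2KF^3/\eta$ and $32\Lambda^2KF^3$. Both inequalities follow from $F\leq\eta$.
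\end{itemize}
At $t=\ell$ the function $r$ is locally constant and positivity is clear. Thus every $\bar k_s$ is positively curved.

\emph{Step 5: return to the round metric.} For $s=0$ replace $r$ by $r+\lambda$, where $\lambda\geq0$ is constant. On $t\leq1$ we have $\Hess r\leq0$, and elsewhere (\ref{ineq}) only improves. So by Step 3 the quotient metrics remain positively curved. As $\lambda\rightarrow\infty$ they converge smoothly to $k$. In turn, $k$ is joined to $k_0$ by rescaling to $\ell=\pi$ and interpolating the warping functions linearly.

Hence $k_0$ and $\bar k_0$ lie in the same path component of positively curved metrics, and so do $\sigma_b^*k_0$ and $\sigma_b^*\bar k_0=\bar k_1$. The path $\bar k_s$ completes the proof.
\end{proof}

Propositions \ref{suspend} and \ref{isotopy} together prove Theorem \ref{C}. In odd dimensions the function obtained on an exotic sphere cannot be totally isoparametric, by Section \ref{sec-rigid}. This leaves the following question.

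\begin{prob}
Does the Gromoll--Meyer sphere, or any odd-dimensional exotic sphere, have a metric of positive sectional curvature with a proper totally isoparametric function?
\end{prob}

\begin{thebibliography}{GWZ08}
\bibitem[BL74]{BL74} D. Burghelea and R. Lashof, \emph{The homotopy type of the space of diffeomorphisms I, II}, Trans. Amer. Math. Soc. \textbf{196} (1974).
\bibitem[CR15]{CR15} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.
\bibitem[Chi20]{Chi20} Q.-S. Chi, \emph{Isoparametric hypersurfaces with four principal curvatures, IV}, J. Differential Geom. \textbf{115} (2020).
\bibitem[CN13]{CN13} T. H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. \textbf{23} (2013).
\bibitem[CSS23]{CSS23} D. Crowley, T. Schick and W. Steimle, \emph{The derivative map for diffeomorphism of discs: an example}, Geom. Topol. \textbf{27} (2023).
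\bibitem[DHZ26]{DHZ26} S. Deng, Z. Hu and H. Zhang, \emph{Positive sectional curvature and non-isometric circle actions on a family of eleven-spheres}, arXiv:2609.32680.
\bibitem[DPR10]{DPR10} C. Dur\'an, T. P\"uttmann and A. Rigas, \emph{An infinite family of Gromoll--Meyer spheres}, Arch. Math. \textbf{95} (2010).
\bibitem[GG26a]{GG26a} F. Galaz-Garc\'ia, \emph{Positive sectional curvature on the exotic $8$-sphere and order-three homotopy $10$-spheres}, arXiv:2609.38126.
\bibitem[GG26b]{GG26b} F. Galaz-Garc\'ia, \emph{Positive sectional curvature on exotic spheres in infinitely many dimensions}, arXiv:2610.31528.
\bibitem[Ge16]{Ge16} J. Q. Ge, \emph{Isoparametric foliations, diffeomorphism groups and exotic smooth structures}, Adv. Math. \textbf{302} (2016).
\bibitem[GT13]{GT13} J. Q. Ge and Z. Z. Tang, \emph{Isoparametric functions and exotic spheres}, J. Reine Angew. Math. \textbf{683} (2013).
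\bibitem[GTY15]{GTY15} J. Q. Ge, Z. Z. Tang and W. J. Yan, \emph{A filtration for isoparametric hypersurfaces in Riemannian manifolds}, J. Math. Soc. Japan \textbf{67} (2015).
\bibitem[Gr86]{Gr86} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem[GWZ08]{GWZ08} K. Grove, B. Wilking and W. Ziller, \emph{Positively curved cohomogeneity one manifolds and $3$-Sasakian geometry}, J. Differential Geom. \textbf{78} (2008).
\bibitem[GFL26]{GFL26} S. Guo, E. X. Fang and J. Lu, \emph{A two-stage construction of positive curvature on the Gromoll--Meyer sphere}, arXiv:2609.12882.
\bibitem[HLY26]{HLY26} Y.-H. He, Z. Liu and S.-T. Yau, \emph{Positive sectional curvature on all smooth $7$-spheres}, arXiv:2609.29426.
\bibitem[Mo65]{Mo65} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965).
\bibitem[Mu80]{Mu80} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren I, II}, Math. Ann. \textbf{251} (1980) and \textbf{256} (1981).
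\bibitem[Ou26]{Ou26} Z. Ouyang, \emph{A positively curved metric on the Gromoll--Meyer sphere}, arXiv:2609.11484.
\bibitem[QT15]{QT15} C. Qian and Z. Z. Tang, \emph{Isoparametric functions on exotic spheres}, Adv. Math. \textbf{272} (2015).
\bibitem[Sm62]{Sm62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962).
\bibitem[Sp16]{Sp16} L. D. Speran\c{c}a, \emph{Pulling back the Gromoll--Meyer construction and models of exotic spheres}, Proc. Amer. Math. Soc. \textbf{144} (2016).
\bibitem[St96]{St96} E. Straume, \emph{Compact connected Lie transformation groups on spheres with low cohomogeneity, I}, Mem. Amer. Math. Soc. \textbf{119} (1996).
\bibitem[Wa87]{Wa87} Q. M. Wang, \emph{Isoparametric functions on Riemannian manifolds. I}, Math. Ann. \textbf{277} (1987).
\end{thebibliography}
\end{document}
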